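\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand*{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{quest}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}[1]{\mathcal{V}_{#1}}
\newcommand{\cE}[1]{\mathcal{E}_{#1}}

\title[The covering radius of sofic shifts via pumping]{Rationality and computability of the covering radius via a pumping lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The covering radius of a shift space is the proportion of symbols that must be changed, in the worst case, to make a long word admissible. Meyerovitch and Young proved that for a primitive sofic shift it is rational and can be computed from a presentation. We derive their theorem, including its version for mean payoff games, from one short pumping lemma. Together with linear programming, the lemma also handles sofic shifts that are not primitive.
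\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A code $\cC\subseteq\Sigma^n$ has covering radius at most $R$ if every word in $\Sigma^n$ can be turned into a codeword by changing at most $R$ symbols. The standard reference on this parameter is the book \cite{CHLL}.

For a shift space $X$, one divides the covering radius of the set of admissible words of length $n$ by $n$ and passes to the limit. Elimelech, Meyerovitch and Schwartz \cite{EMS} studied the resulting number $R(X)$ in connection with error correction for constrained systems. They determined it for several sofic shifts, and obtained a rational value each time. Meyerovitch and Young \cite{MY} then proved two general theorems about the sofic shift $X_\cG$ presented by a labeled graph $\cG$.

\begin{thm}\label{thm:rational}
If the labeled graph $\cG$ is primitive, then $R(X_\cG)\in\mathbb{Q}$.
\end{thm}

\begin{thm}\label{thm:computable}
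The exact value of $R(X_\cG)$ can be found algorithmically from a primitive labeled graph $\cG$.
\end{thm}

Both are special cases of their theorem on a two-player game (Theorem~\ref{thm:game} below), of which we give a short proof. The idea is that every long word begins with a word $xy$ of bounded length such that deleting $y$, or inserting another copy of it, changes the distance to the code by an amount that does not depend on the rest of the word. Deleting bounds $R(X_\cG)$ from above, inserting bounds it from below, and the two bounds are the same fraction.

The proof in \cite{MY} attaches a matrix to each walk, studies the sets of maximal matrices under tropical convolution, and shows that these sets, once normalized, are bounded and eventually periodic. Another route is available from the theory of weighted automata. Following Gaubert \cite{Gaubert}, one can construct an equivalent deterministic automaton and then apply the theory of extremal cycle means \cite{Karp} to it; see also \cite{DGM} for tropical matrices with finite entries. Our proof works on the given walks throughout. It needs no tropical algebra, no maximal elements, no auxiliary automaton and no theorem on cycle means, and it does not use primitivity of the first player's graph.

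Two ideas are borrowed. The first is that the costs of the cheapest walks into different vertices stay a bounded distance apart. This underlies both routes above, is familiar from Viterbi decoding, and was used by Calderbank, Fishburn and Rabinovich \cite{CF,CFR} to study covering properties of convolutional codes. The second is the deletion and repetition of a cycle, as in the classical pumping lemma \cite{RS} and the usual treatment of cycle means. Our contribution is to show that these two ideas, applied directly, suffice.

Section~\ref{sec:prelim} fixes notation. The proof of Theorems~\ref{thm:rational}--\ref{thm:game} consists of the lemma in Section~\ref{sec:pumping} and two inequalities in Section~\ref{sec:game}. Section~\ref{sec:general}, which is not needed for that proof, removes primitivity from Theorems~\ref{thm:rational} and~\ref{thm:computable}, as anticipated in \cite[Section~6]{MY}. Section~\ref{sec:remarks} contains some remarks and a question.

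\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and walks}
Graphs are finite and directed, and may have self-loops and parallel edges. We write $\cV{G}$ and $\cE{G}$ for the vertices and edges of $G$, and $\cW_n(G)$ for the set of walks $p=p_1\cdots p_n$ with $n$ edges. There is an empty walk at each vertex. A walk $p$ has length $|p|$, initial vertex $s(p)$ and terminal vertex $t(p)$. Concatenation is denoted by juxtaposition. A \emph{cycle} is a non-empty walk with $s(p)=t(p)$.

The graph $G$ is \emph{primitive} if, for some $r\ge1$, there is a walk of length exactly $r$ from every vertex to every vertex. This is equivalent to $G$ being strongly connected with cycle lengths of greatest common divisor $1$ \cite[Theorem~4.5.8]{LM}.

\subsection{Sofic shifts and their covering radius}
A \emph{labeled graph} $\cG=(G,L)$ is a graph with a map $L:\cE{G}\to\Sigma$ to a finite alphabet. It is called primitive if $G$ is. The \emph{sofic shift} $X_\cG\subseteq\Sigma^\Z$ consists of the label sequences of the bi-infinite walks in $G$. Let $\cC_n(X_\cG)$ be the set of words of length $n$ that occur in these sequences. The \emph{covering radii} of a non-empty code $\cC\subseteq\Sigma^n$ and of $X_\cG$ are
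\[
R(\cC):=\max_{u\in\Sigma^n}\min_{w\in\cC}|\{i: u_i\ne w_i\}|,
\qquad
R(X_\cG):=\lim_{n\to\infty}\frac1n R(\cC_n(X_\cG)).
\]
The existence of the limit will come out of the proofs.

\section{Cheapest replies and pumping}\label{sec:pumping}

In this section $G$ is a primitive graph, with $r$ as above, $H$ is any graph, and $P$ is a function from $\cE{G}\times\cE{H}$ to $\{0,1,\dots,B\}$. A \emph{reply} to a walk $p$ in $H$ is a walk $q$ in $G$ of the same length, and its \emph{cost} is $P(q,p):=\sum_i P(q_i,p_i)$.

Let $c(p)$ be the least cost of a reply to $p$, and let $c_v(p)$ be the least cost of a reply that ends at $v\in\cV{G}$. Such replies exist because every vertex of $G$ has an incoming edge. Since $P\ge0$, extending $p$ cannot decrease $c(p)$.

\begin{definition}
Let $xy$ be a walk in $H$ in which $y$ is a cycle. The pair $(x,y)$ is a \emph{pump} of \emph{slope} $\sigma$ if
\[
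c_v(xy)=c_v(x)+\sigma|y|\qquad\text{for all }v\in\cV{G}.
\]
\end{definition}

Note that $\sigma=(c(xy)-c(x))/|y|$ is then a non-negative rational number.

\begin{lemma}\label{lem:pump}
Let $N:=|\cV{H}|\,(rB+1)^{|\cV{G}|}$. Every walk of length $N$ in $H$ begins with $xy$ for some pump $(x,y)$. For any pump $(x,y)$ of slope $\sigma$ and any walk $z$ starting at $t(x)$,
\begin{equation}\label{eq:pump}
c(xyz)=c(xz)+\sigma|y|.
\end{equation}
\end{lemma}

\begin{proof}
For every walk $p$ in $H$ and every $v\in\cV{G}$ we have
\[
0\le c_v(p)-c(p)\le rB.
\]
Indeed, if $|p|\ge r$ we can change the last $r$ edges of a cheapest reply so that it ends at $v$, and if $|p|<r$ every reply costs at most $rB$. So the pair
\[
\Big(t(p),\ \big(c_v(p)-c(p)\big)_{v\in\cV{G}}\Big)
\]
takes at most $N$ values. A walk of length $N$ has $N+1$ prefixes, so two of them, $x$ and $xy$, give the same value. Then $(x,y)$ is a pump.

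Cutting a reply to $pz$ after $|p|$ edges shows that
\[
c(pz)=\min_{q\in\cW_{|z|}(G)}\big(c_{s(q)}(p)+P(q,z)\big).
\]
Passing from $p=x$ to $p=xy$ adds $\sigma|y|$ to every term, which gives \eqref{eq:pump}.
\end{proof}

\section{The value of the mean payoff game}\label{sec:game}

Let $G$ and $H$ be graphs that each contain a cycle, and let $P:\cE{G}\times\cE{H}\to\Z$. In the \emph{non-alternating mean payoff game} of \cite{MYgames}, a relative of the games of Ehrenfeucht and Mycielski \cite{EM}, Alice announces a walk in $H$, and Bob picks a reply in $G$ and pays her its cost. The $n$-round value and the mean value are
\[
V_n(G,H,P):=\max_{p\in\cW_n(H)}\min_{q\in\cW_n(G)}\sum_{i=1}^nP(q_i,p_i),
\qquad
V(G,H,P):=\lim_{n\to\infty}\frac{V_n(G,H,P)}{n}.
\]
The following is \cite[Theorem~C]{MY}, where $H$ is also required to be primitive.

\begin{thm}\label{thm:game}
Suppose that $G$ is primitive, $H$ contains a cycle, and $P:\cE{G}\times\cE{H}\to\Z$. Then $V(G,H,P)$ exists, is rational, and can be found algorithmically from $G$, $H$ and $P$.
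\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:rational} and~\ref{thm:computable} from Theorem~\ref{thm:game}]
As in \cite{MY}, let $H$ have one vertex and edge set $\Sigma$, and let $P(e,a)$ be $0$ if $L(e)=a$ and $1$ otherwise. Every walk in $G$ extends to a bi-infinite one, so $\cC_n(X_\cG)$ is the set of labels of walks of length $n$. Hence $R(\cC_n(X_\cG))=V_n(G,H,P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
Adding an integer to $P$ adds the same integer to $V_n(G,H,P)/n$, so we may assume that $P$ takes values in $\{0,\dots,B\}$. With $N$ as in Lemma~\ref{lem:pump}, let
\begin{equation}\label{eq:rho}
\rho:=\text{the largest slope of a pump $(x,y)$ with $|xy|\le N$}.
\end{equation}
Such pumps exist by the lemma. The number $\rho$ is rational, and it is computed by finding $r$ by trial and then listing the walks of length at most $N$ and their replies. It therefore suffices to prove that for all $n$,
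\begin{equation}\label{eq:bounds}
(n-N)\rho\ \le\ V_n(G,H,P)\ \le\ n\rho+NB.
\end{equation}

\emph{Deleting.} We show that $c(p)\le|p|\rho+NB$ by induction on $|p|$. This is clear if $|p|<N$. Otherwise $p=xyz$ for a pump $(x,y)$ with $|xy|\le N$. Since $xz$ is a shorter walk, \eqref{eq:pump} gives
\[
c(p)\le c(xz)+|y|\rho\le|p|\rho+NB.
\]

\emph{Repeating.} Take a pump $(x,y)$ of slope $\sigma$ with $|xy|\le N$, and let $p$ consist of the first $n$ edges of $xyyy\cdots$. We claim that
\begin{equation}\label{eq:repeat}
c(p)\ge(n-N)\sigma.
\end{equation}
This is clear if $n<N$. Otherwise $p$ begins with $xy^j$ for some $j$ with $j|y|\ge n-N$, and $j$ applications of \eqref{eq:pump} give $c(p)\ge c(xy^j)=c(x)+j|y|\sigma$. Choosing a pump with $\sigma=\rho$ completes the proof of \eqref{eq:bounds}.
\end{proof}

\section{Sofic shifts that are not primitive}\label{sec:general}

When $G$ has several components, Alice has to do well against all of them at once, and she achieves this by mixing pumps. Mixing cycles in this way is a standard device for vector-valued mean payoffs; see for instance \cite{CDEHR}. We will use the fact that a feasible and bounded linear program with rational coefficients has a rational optimal solution, which can be computed \cite{Schrijver}.

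\begin{thm}\label{thm:general}
For every labeled graph $\cG$ with $X_\cG\ne\emptyset$, the covering radius $R(X_\cG)$ is rational and can be found algorithmically from $\cG$.
\end{thm}

\begin{proof}
Successively discard the vertices of $G$ that lack an incoming or an outgoing edge. This does not change $X_\cG$, and afterwards every walk extends to a bi-infinite one. Let $d:=|\cV{G}|!$, and let $G'$ be the graph on $\cV{G}$ whose edges are the walks of length $d$ in $G$. Let $H$ have one vertex and edge set $\Sigma^d$, and let $P(e,a)\in\{0,\dots,d\}$ be the number of places in which the label of $e$ differs from $a$. Then
\[
V_n:=V_n(G',H,P)=R(\cC_{dn}(X_\cG)).
\]
Since $R(\cC_n(X_\cG))$ is non-decreasing in $n$, it suffices to show that $V_n/n$ tends to a rational number that we can compute.

Let $G_1,\dots,G_m$ be the strongly connected components of $G'$ that contain an edge. A vertex of $G_i$ lies on a cycle of $G$, hence on one whose length is at most $|\cV{G}|$ and so divides $d$. It therefore has a self-loop in $G'$, and $G_i$ is primitive. Let $c^i(p)$ be the least cost of a reply to $p$ in $G_i$, and let $N$ be the product of the constants that Lemma~\ref{lem:pump} gives for $G_1,\dots,G_m$.

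Apply the pigeonhole argument of the lemma to all the $G_i$ together. It shows that every walk of length $N$ in $H$ begins with $xy$, where $(x,y)$ is a pump for every $G_i$. List all such common pumps with $|xy|\le N$ as $(x_1,y_1),\dots,(x_k,y_k)$, and let $\sigma_{ij}\ge0$ be the slope of $(x_j,y_j)$ for $G_i$. Put
\[
\rho:=\max_{\lambda}\ \min_{1\le i\le m}\ \sum_{j=1}^k\sigma_{ij}\lambda_j,
\]
where $\lambda$ ranges over probability vectors. This is the optimum of a linear program, so $\rho$ is rational and computable, and it is attained at a rational vector $\lambda$. We show that $V_n/n\to\rho$.

\emph{Deleting.} Given $p\in\cW_n(H)$, keep replacing a prefix $x_jy_j$ by $x_j$ until fewer than $N$ edges remain. Let $n_j$ be the total number of edges removed using the $j$th pump. By \eqref{eq:pump},
\[
c^i(p)\le Nd+\sum_j\sigma_{ij}n_j\qquad\text{for every }i.
\]
As $\sum_jn_j\le n$, the definition of $\rho$ makes the right side at most $Nd+n\rho$ for some $i$. Hence $V_n\le n\rho+Nd$.

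\emph{Repeating.} Let $\ell$ be a positive integer such that all the $\ell\lambda_j$ are integers. Form $u\in\cW_\ell(H)$ by concatenating, for $j=1,\dots,k$, the first $\ell\lambda_j$ edges of $x_jy_jy_j\cdots$. A reply to $u$ splits into replies to these pieces, so \eqref{eq:repeat} gives, for every $i$,
\[
c^i(u)\ge\sum_j(\ell\lambda_j-N)\sigma_{ij}\ge\ell\rho-K,
\qquad\text{where }K:=N\max_i\sum_j\sigma_{ij}.
\]
A walk in $G'$ passes from one strongly connected component to another fewer than $|\cV{G}|$ times. So in any reply to the first $n$ edges of $uuu\cdots$, at least $n/\ell-|\cV{G}|$ complete copies of $u$ are each answered within a single $G_i$. Thus $\liminf V_n/n\ge\rho-K/\ell$, and $\ell$ can be taken arbitrarily large.
\end{proof}

\section{Concluding remarks and a question}\label{sec:remarks}

For a primitive labeled graph, \eqref{eq:rho} shows that $R(X_\cG)$ has denominator at most $N=(r+1)^{|\cV{G}|}$, and \eqref{eq:bounds} shows that it lies within $N/n$ of $R(\cC_n(X_\cG))/n$. Distinct fractions with denominators at most $N$ are at least $N^{-2}$ apart. So a single finite code determines the answer: for any $n>2N^3$, the number $R(X_\cG)$ is the fraction with denominator at most $N$ that is nearest to $R(\cC_n(X_\cG))/n$.

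The maximal matrices of \cite{MY} are also used there to show that certain spaces of optimal strategies are sofic. We have not reproved those further results. Nor does our argument address the questions in \cite{MY} about irrational payoffs, since the count in Lemma~\ref{lem:pump} relies on the costs being integers.

Finally, the search in \eqref{eq:rho} is far from efficient, and we do not know the answer to the following.

\begin{quest}
What is the computational complexity of finding $R(X_\cG)$ from $\cG$?
\end{quest}

\end{document}
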